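\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Hilbert--Schmidt stability and graphs of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

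\begin{abstract}
We show that free-by-cyclic groups and residually finite one-relator groups need not be Hilbert--Schmidt stable, even flexibly. The proof introduces an obstruction for graphs of virtually abelian groups: if such a group is flexibly stable, then certain lattices of subspaces generated by its edge groups are distributive. We give two applications. The first is a complete classification of the stable graphs of free abelian groups with edge groups of infinite index, when the graph is a tree or the edge groups are cyclic. This covers all tubular groups. The second shows that the very flexible stability theorem of Fournier-Facio and Willett for free-by-cyclic groups cannot be improved to flexible stability, and exhibits a one-relator group that is not II$_1$-factor stable.
\end{abstract}

\maketitle

\section*{Introduction}

A group is Hilbert--Schmidt stable if unitary matrices that nearly satisfy its relations, in the normalized Hilbert--Schmidt norm, are near matrices that satisfy them exactly. Following Becker and Lubotzky \cite{BL}, one may let the correction act on a larger space. Stability is called \emph{flexible} if the added dimension is negligible and \emph{very flexible} if it is unrestricted; see \S\ref{ss:stab}. Fournier-Facio and Willett \cite{FW} recently proved very flexible stability for all virtually free-by-cyclic groups, for many one-relator groups, and for right-angled Artin groups on chordal graphs. In the last case no enlargement is needed, by work of Atkinson \cite{Atk} and Spaas \cite{Spa}. Hadwin and Shulman \cite{HS2} proved stability with respect to II$_1$-factors for one-relator groups with center. These results leave open whether free-by-cyclic groups and residually finite one-relator groups are always stable, or at least flexibly stable. We show that they are not.

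Our starting point is the idea behind Atkinson's theorem on graph products \cite{Atk}, which in turn builds on \cite{HS1}. Commutation relations pass to spectral projections. One may therefore round an abelian algebra to a finite-dimensional one, and then treat whatever commutes with it one corner at a time. We apply this to graphs of abelian groups, where it proves stability for the \emph{coordinate class} (Definition \ref{def:coord} and Theorem \ref{thm:round}). Our main result, Theorem \ref{thm:main}, turns the idea around. By placing inequivalent expanders in the corners, we build almost representations whose only possible corrections are roundings. A linearity test then shows that $x$, $y$ and $xy$ cannot be rounded separately and compatibly. The use of spectral gap to control the commutant of a perturbation is familiar from Ioana's instability theorems for products \cite{Io1,Io2}, and the linearity test is that of Blum, Luby and Rubinfeld \cite{BLR}.

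In Section \ref{sec:class} we combine the two theorems. For trees of free abelian groups, and for graphs of free abelian groups with cyclic edge groups, stability and flexible stability are both equivalent to membership in the coordinate class (Theorems \ref{thm:tree} and \ref{thm:cyclic}). Here edge groups are assumed to have infinite index.

In Section \ref{sec:fbc} we apply Theorem \ref{thm:main} to Gersten's group $F_3\rtimes\Z$ and to the residually finite one-relator group
\[
\langle x,t\mid x\,[x^2,t]\,x^{-1}[x^2,t]\rangle .
\]
Neither is flexibly stable in the Hilbert--Schmidt norm or in the operator norm, and neither is II$_1$-factor stable (Theorem \ref{thm:examples}). These examples are not hyperbolic, and we do not settle the hyperbolic case.

\section{Preliminaries}

\subsection{Stability}\label{ss:stab}
A finite factor $M$ is a matrix algebra $\M_n$ or a II$_1$-factor. We write $\tau$ for its tracial state, $\|x\|_2=\tau(x^*x)^{1/2}$, and $\dist_2$ for the associated distance. For operators, $[x,y]=xy-yx$. For group elements, $[g,h]=g^{-1}h^{-1}gh$.

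\begin{dfn}[\cite{HS2,BL}]
Let $G=\langle S\mid R\rangle$ be finitely presented. An \emph{asymptotic representation} of $G$ in finite factors $M_k$ is a sequence of homomorphisms $\pi_k$ from the free group on $S$ to $U(M_k)$ such that $\|\pi_k(r)-1\|_2\to0$ for $r\in R$.
\begin{enumerate}
\item $G$ is \emph{HS-stable} if for every asymptotic representation in matrix algebras $M_k$ there are representations $\rho_k\colon G\to U(M_k)$ with $\|\rho_k(s)-\pi_k(s)\|_2\to0$ for $s\in S$.
\item $G$ is \emph{II$_1$-factor stable} if the same holds for II$_1$-factors $M_k$.
\item $G$ is \emph{very flexibly HS-stable} if for every asymptotic representation in $\M_{n_k}$ there are $m_k\ge n_k$ and representations $\rho_k\colon G\to U(\M_{m_k})$ such that, for $s\in S$, the upper left $n_k\times n_k$ corner of $\rho_k(s)$ is at $\|\cdot\|_2$-distance $o(1)$ from $\pi_k(s)$. It is \emph{flexibly HS-stable} if one can also arrange $m_k/n_k\to1$.
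\end{enumerate}
\end{dfn}

In the flexible case the condition is equivalent to $\|\rho_k(s)-\pi_k(s)\oplus1\|_2\to0$. The definitions in (3) also make sense for the operator norm and the normalized Schatten norms. None of these properties depends on the presentation, and each holds for $G$ if and only if it holds for $G*F$, where $F$ is free of finite rank.

Properties (1) and (2) say that every homomorphism from $G$ to the unitary group of a tracial ultraproduct of the $M_k$ lifts to a sequence of representations. The liftable homomorphisms are closed under pointwise $\|\cdot\|_2$-limits \cite[Lemma 2.2]{HS1}.

We record the results against which our examples should be compared.

\begin{thm}[\cite{FW}]\label{thm:FW}
Finitely generated virtually free-by-cyclic groups are very flexibly stable in the operator norm and in the normalized Schatten norms.
\end{thm}

\begin{thm}[\cite{HS2}]\label{thm:HS}
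One-relator groups with nontrivial center are II$_1$-factor stable.
\end{thm}

We also need the following standard observation.

\begin{prop}[cf.\ \cite{BL}]\label{prop:rf}
A finitely presented sofic group that is flexibly HS-stable is residually finite.
\end{prop}

\noindent Indeed, correcting a sofic approximation gives finite-dimensional representations that separate points, and finitely generated linear groups are residually finite.

\subsection{Spectral gap}
Selberg's theorem has the following consequence.

\begin{thm}[see {\cite[\S4.4]{Lub}}]\label{thm:selberg}
Let $u_0=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $l_0=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. There is a constant $\kappa$ such that for every prime $q$, every unitary representation $\sigma$ of $\SL_2(\F_q)$ and every vector $\xi$, the distance from $\xi$ to the invariant vectors is at most
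$\kappa(\|\sigma(u_0)\xi-\xi\|+\|\sigma(l_0)\xi-\xi\|)$.
\end{thm}

We compare probability measures on $\T$ by the quadratic Wasserstein distance. If two unitaries in a finite factor have spectral distributions at distance less than $\delta$, then one has a unitary conjugate within $\delta$ of the other in $\|\cdot\|_2$. In a matrix algebra this follows by matching eigenvalues. In a II$_1$-factor, first approximate both unitaries by unitaries with finite spectrum.

\begin{lem}\label{lem:gap}
There is a universal constant $\kappa$ with the following property. Fix $\delta>0$, an integer $J\ge1$ and a rational $t$ with $0<Jt\le1$. Let $M$ be the free group factor $L(F_\infty)$, or $\M_n$ with $n$ sufficiently large. Let $P_1,\dots,P_J\in M$ be orthogonal projections of trace $t$. Then there are unitaries $u,l\in M$ commuting with every $P_j$ such that:
\begin{enumerate}
\item in each corner $P_jMP_j$, the spectral distributions of $uP_j$ and $lP_j$ are within $\delta$ of Haar measure;
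\item every contraction $z\in M$ satisfies
\[
\dist_2(z,\spn\{P_j\})\le\kappa\bigl(\|[z,u]\|_2+\|[z,l]\|_2\bigr)+2\sqrt{1-Jt}+\delta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $M=\M_n$. Let $q$ be the largest prime with $q+1\le tn$, so that $q/(tn)\to1$ as $n\to\infty$. The group $\SL_2(\F_q)$ has $(q-3)/2$ pairwise inequivalent irreducible principal series representations of dimension $q+1$. In each of them, the eigenvalues of $u_0$, and those of $l_0$, are the $q$-th roots of unity, with $1$ occurring twice and the others once.

For large $n$, choose $J$ of these representations and let the $j$-th act on a subprojection $P_j'\le P_j$ of rank $q+1$. Let the group act trivially on $P_0'=1-\sum_{j\ge1}P_j'$. Call the resulting representation $\sigma$, and put $u=\sigma(u_0)$ and $l=\sigma(l_0)$. Then (1) holds for large $n$. The commutant of $\sigma$ is $\bigoplus_{j\ge1}\mathbb{C}P_j'\oplus P_0'MP_0'$. Each contraction in it is within $2\tau(P_0')^{1/2}$ of $\spn\{P_j\}$, and $\tau(P_0')\to1-Jt$. Thus (2) follows from Theorem \ref{thm:selberg} applied to $\operatorname{Ad}\sigma$.

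Suppose $M=L(F_\infty)$, and put $Q=\sum_j P_j$. Corners of $M$ of rational trace are isomorphic to $M$ \cite{Voi}. So we may identify $QMQ$ with $\M_J\otimes L(F_\infty)$ and $P_j$ with $e_{jj}\otimes1$. Choose distinct free generators $a_j,b_j$ of $F_\infty$ and put
\[
u=\sum_je_{jj}\otimes a_j+(1-Q),\qquad l=\sum_je_{jj}\otimes b_j+(1-Q).
\]
Then (1) is clear. Conjugation by $u$ and $l$ defines an action of $F_2$ that permutes the orthogonal basis $e_{ij}\otimes g$ of $L^2(QMQ)$. The vectors $e_{jj}\otimes1$ are fixed, and all other stabilizers are trivial or cyclic. Hence the representation on the orthogonal complement of $\spn\{P_j\}$ is weakly contained in the regular representation of $F_2$. By nonamenability it has a spectral gap independent of $J$. Apply this to $QzQ$ and use $\|z-QzQ\|_2\le2\sqrt{1-Jt}$ to get (2).
\end{proof}

\subsection{Graphs of groups}\label{ss:graphs}
Graphs are finite and connected. An oriented edge $e$ has an origin $o(e)$ and a reverse $\bar e\ne e$. A graph of groups consists of vertex groups $G_v$, edge groups $A_e\le G_{o(e)}$, and isomorphisms $\theta_e\colon A_e\to A_{\bar e}$ with $\theta_{\bar e}=\theta_e^{-1}$. We write $G$ for its fundamental group. It is convenient to have a stable letter for every edge, so we put
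\[
\widehat G=\bigl\langle\, G_v,\ s_e\ \big|\ s_{\bar e}=s_e^{-1},\ \ s_eas_e^{-1}=\theta_e(a)\text{ for }a\in A_e\,\bigr\rangle .
\]
This is the free product of $G$ with a free group of finite rank, so $G$ and $\widehat G$ have the same stability properties.

\begin{prop}\label{prop:finite}
If all $G_v$ are finite, then $\widehat G$ is HS-stable and II$_1$-factor stable.
\end{prop}

\begin{proof}
The group is virtually free, so the first assertion is a theorem of Gerasimova and Shchepin \cite{GS}. For the second, let $\pi$ be a homomorphism into an ultraproduct of II$_1$-factors $M_k$. Lift each $\pi|_{G_v}$ to representations in $M_k$ with the same character as $\pi|_{G_v}$. For each edge, the two resulting representations of $A_e$ have the same character, so some unitary $w_k\in M_k$ intertwines them. Then $(w_k)^*\pi(s_e)$ commutes with $\pi(A_e)$. Average a representing sequence of this unitary over $A_e$ and take polar decompositions. This gives a representing sequence of unitaries $c_k$ that commute exactly with the lifts of $A_e$. Send $s_e$ to $w_kc_k$.
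\end{proof}

From now on we make the following \emph{standing assumption}. Each $G_v$ has a specified normal subgroup $A_v$ of finite index that is free abelian of finite rank, and each $A_e$ is a subgroup of infinite index in $A_{o(e)}$. When we speak of a \emph{graph of free abelian groups}, we mean in addition that $G_v=A_v$ for all $v$.

We put $V_v=A_v\otimes\Q$ and $V_e=A_e\otimes\Q\subset V_{o(e)}$, and we use additive notation in these spaces. The group $G_v$ acts on $V_v$ by conjugation, and $\theta_e$ extends to a linear isomorphism $V_e\to V_{\bar e}$.

\section{Rounding edge groups}

\subsection{The coordinate class}
We first describe the graphs of groups in which spectra can be rounded one coordinate at a time.

\begin{dfn}\label{def:coord}
A graph of free abelian groups is in the \emph{coordinate class} if there are bases $B_v$ of the spaces $V_v$ such that, for every edge $e$, the set $B_e=B_{o(e)}\cap V_e$ spans $V_e$ and $\theta_e(B_e)\subset\pm B_{\bar e}$.
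\end{dfn}

\begin{exmpl}\label{ex:tripod}
The right-angled Artin group of a chordal graph is a tree of free abelian groups indexed by the maximal cliques. The standard generators show that it is in the coordinate class. On the other hand,
\[
T=\langle x,y,a,b,c\mid [x,y],\ [a,x],\ [b,y],\ [c,xy]\rangle
\]
is a tree of four copies of $\Z^2$, with central vertex group $\langle x,y\rangle$ and edge groups $\langle x\rangle$, $\langle y\rangle$, $\langle xy\rangle$. It is not in the coordinate class, since a plane has only two coordinate axes.
\end{exmpl}

The following extends the abelian case of the stability theorems in \cite{Atk,Spa} for finitely generated free abelian vertex groups.

\begin{thm}\label{thm:round}
The fundamental group of a graph of free abelian groups in the coordinate class is HS-stable and II$_1$-factor stable.
\end{thm}

\begin{proof}
After multiplying all basis vectors by one positive integer, we may assume that $B_v\subset A_v$ and $B_e\subset A_e$. Let $\pi$ be a homomorphism from $\widehat G$ to the unitary group of a tracial ultraproduct of matrix algebras or of II$_1$-factors.

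Fix $N\ge1$. Choose a Borel function $f\colon\T\to\mathbb{R}$ such that $|f|\le4/N$, $f(\bar z)=-f(z)$, and $ze^{if(z)}$ is always a $2N$-th root of unity. For instance, round the principal argument of $z$ toward zero. For $b\in B_v$ put $h_b=f(\pi(b))$. Extend $b\mapsto h_b$ to a $\Q$-linear map from $V_v$ to the self-adjoint part of the abelian von Neumann algebra $\pi(A_v)''$. Define
\[
\pi_N(a)=\pi(a)e^{ih_a}\quad(a\in A_v),\qquad \pi_N(s_e)=\pi(s_e).
\]
For $b\in B_e$ we have
\[
\pi(s_e)h_b\pi(s_e)^*=f(\pi(\theta_eb))=h_{\theta_eb},
\]
because $\theta_eb\in\pm B_{\bar e}$ and $f(\bar z)=-f(z)$. By linearity, $\pi(s_e)h_a\pi(s_e)^*=h_{\theta_ea}$ for all $a\in A_e$. Hence $\pi_N$ is a homomorphism of $\widehat G$.

Since $\pi_N(b)^{2N}=1$ for $b\in B_v$, each group $\pi_N(A_v)$ is finite. So $\pi_N$ factors through the group associated with the graph of finite groups $\pi_N(A_v)$, $\pi_N(A_e)$. By Proposition \ref{prop:finite}, $\pi_N$ lifts. Finally $\pi_N\to\pi$ pointwise in norm, so $\pi$ lifts.
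\end{proof}

The next definition measures the failure of a graph of groups to be in the coordinate class. It applies to all graphs of groups satisfying the standing assumption.

\begin{dfn}\label{def:lattice}
The \emph{edge lattices} are the smallest sets $\cL_v$ of subspaces of $V_v$ such that:
\begin{enumerate}
\item $V_e\in\cL_{o(e)}$ for every edge $e$;
\item $\cL_v$ is closed under sums, intersections, and the action of $G_v$;
\item if $W\in\cL_{o(e)}$ and $W\subset V_e$, then $\theta_eW\in\cL_{o(\bar e)}$.
\end{enumerate}
\end{dfn}

A lattice of subspaces is modular. By Birkhoff's theorem \cite{Bir}, it fails to be distributive exactly when it contains a \emph{diamond}: three distinct subspaces whose pairwise intersections coincide and whose pairwise sums coincide. Three distinct lines in a plane are the simplest example.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $G$ be the fundamental group of a graph of groups satisfying the standing assumption. If some edge lattice $\cL_v$ is not distributive, then $G$ is neither flexibly HS-stable nor II$_1$-factor stable. The asymptotic representations witnessing this can be chosen so that the relators tend to $1$ in operator norm.
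\end{thm}

\begin{proof}
It suffices to treat $\widehat G$. We construct an asymptotic representation indexed by the sufficiently large primes $p$. The index is suppressed, and all limits are taken as $p\to\infty$. The matrix case and the II$_1$ case are handled together.

\medskip
\noindent\textbf{Step 1: the asymptotic representation.}
Put $\zeta=e^{2\pi i/p}$, and let
\[
X_v=\Hom(A_v,\Z/p),\qquad X_e=\Hom(A_e,\Z/p).
\]
We identify $A_e$ with $A_{\bar e}$, and $X_e$ with $X_{\bar e}$, by means of $\theta_e$. For each oriented edge fix $y_e\in A_{o(e)}\setminus V_e$. For large $p$, the map
\begin{equation}\label{eq:onto}
X_{o(e)}\to X_e\times\Z/p,\qquad\chi\mapsto(\chi|_{A_e},\chi(y_e)),
\end{equation}
is onto.

Let $M$ be either $L(F_\infty)$ or $\M_n$. In the second case, take $n$ divisible by the orders of the finite groups $G_v/pA_v$ and large enough for the uses of Lemma \ref{lem:gap} below. Let $\pi|_{G_v}$ be a representation of $G_v/pA_v$ in $M$ with the regular character. Thus
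\[
\pi(a)=\sum_{\chi\in X_v}\zeta^{\chi(a)}P_\chi\qquad(a\in A_v),
\]
where the $P_\chi$ are orthogonal projections of trace $1/|X_v|$.

For each pair $\{e,\bar e\}$ fix a basis of $A_e$, independent of $p$, and use it to identify $X_e$ with $\{0,\dots,p-1\}^r$. Put $L=\lfloor\sqrt p\rfloor$. Pack $X_e$ with $\lfloor p/L\rfloor^r$ disjoint cubes of side $L$, which we call \emph{boxes}. They cover all but a proportion $O(p^{-1/2})$ of $X_e$. Let $\cP_e=\cP_{\bar e}$ be the partition of $X_e$ into the boxes and the remaining single points. For $C\in\cP_e$ put
\[
P^e_C=\sum_{\chi\in X_{o(e)},\ \chi|_{A_e}\in C}P_\chi .
\]
By \eqref{eq:onto}, $P^e_C$ has trace $|C|/|X_e|$. Moreover, in the corner $P^e_CMP^e_C$ the spectral distribution of $\pi(y_e)$ is uniform on the $p$-th roots of unity. The same statements hold for $\bar e$.

Choose one edge $e$ from each pair. Apply Lemma \ref{lem:gap} with $\delta=1/p$ to the projections $P^e_C$, where $C$ runs over the boxes. This gives unitaries $u,l$. Conjugating both by a unitary that commutes with these projections, we may assume $\|u-\pi(y_e)\|_2=o(1)$. Working one corner at a time, we can then choose a unitary $\pi(s_e)$ such that
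\begin{equation}\label{eq:boxes}
\pi(s_e)P^e_C\pi(s_e)^*=P^{\bar e}_C\qquad(C\in\cP_e)
\end{equation}
and $\|\pi(s_e)l\pi(s_e)^*-\pi(y_{\bar e})\|_2=o(1)$. Put $\pi(s_{\bar e})=\pi(s_e)^*$.

Write $y_e'=s_e^{-1}y_{\bar e}s_e$. Lemma \ref{lem:gap} gives, uniformly over contractions $z\in M$,
\begin{equation}\label{eq:poincare}
\dist_2\bigl(z,\spn\{P^e_C:C\in\cP_e\}\bigr)\le\kappa\bigl(\|[z,\pi(y_e)]\|_2+\|[z,\pi(y_e')]\|_2\bigr)+o(1).
\end{equation}

Fix $a\in A_e$. As $\alpha$ varies over a member $C$ of $\cP_e$, the number $\zeta^{\alpha(a)}$ varies by $O(L/p)$. So \eqref{eq:boxes} gives
\[
\|\pi(s_e)\pi(a)\pi(s_e)^*-\pi(\theta_ea)\|=O(p^{-1/2}).
\]
The relations of the vertex groups hold exactly. Hence $\pi$ is an asymptotic representation of $\widehat G$, even in operator norm.

\medskip
\noindent\textbf{Step 2: a correction is constant on boxes.}
Suppose, for a contradiction, that $\pi$ can be corrected to representations $\rho$ of $\widehat G$. In the flexible matrix case, first replace $\pi$ by its direct sum with a trivial representation, so that $\pi$ and $\rho$ act on the same space. At each vertex, add the new summand to the projection $P_0$ corresponding to $\chi=0$. This summand has trace $o(1)$. So \eqref{eq:boxes} and \eqref{eq:poincare} remain true, and the weights $\tau(P_\chi)$ are within $o(1)$ of uniform in total variation. In both cases we now have $\|\rho(w)-\pi(w)\|_2\to0$ for every fixed word $w$.

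Let $E_v$ be the spectral measure of $\rho|_{A_v}$ on the dual torus $\widehat{A_v}$. The formula
\[
\mu_v(\{\chi\}\times S)=\tau(P_\chi E_v(S))
\]
defines a probability measure on $X_v\times\widehat{A_v}$. We write $(\chi,\psi)$ for a random pair with this law. For $a\in A_v$,
\begin{equation}\label{eq:close}
\int|\psi(a)-\zeta^{\chi(a)}|^2\,d\mu_v=\|\rho(a)-\pi(a)\|_2^2\to0 .
\end{equation}

We claim that there are functions $\varphi_e=\varphi_{\bar e}\colon X_e\to\widehat{A_e}$, constant on the members of $\cP_e$, such that for every oriented edge
\begin{equation}\label{eq:const}
\mu_{o(e)}\bigl(\psi|_{A_e}=\varphi_e(\chi|_{A_e})\bigr)\to1 .
\end{equation}

Let $e$ be one of the edges chosen in Step 1, and let $E_e$ be the spectral measure of $\rho|_{A_e}$. Take a finite Borel partition $\{S_i\}$ of $\widehat{A_e}$ and signs $\epsilon_i$, and put $z=\sum_i\epsilon_iE_e(S_i)$. Both $y_e$ and $y_e'$ centralize $A_e$ in $\widehat G$, so $z$ commutes exactly with $\rho(y_e)$ and $\rho(y_e')$. By \eqref{eq:poincare},
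\[
\sum_{C\in\cP_e}\frac{|\tau(P^e_Cz)|^2}{\tau(P^e_C)}\ge1-o(1),
\]
uniformly in the partition and the signs. Let $\nu_C$ be the probability measure $S\mapsto\tau(P^e_CE_e(S))/\tau(P^e_C)$. Averaging over the signs gives
\[
\sum_C\tau(P^e_C)\sum_i\nu_C(S_i)^2\ge1-o(1).
\]
For fixed $p$, refine the partition so that its mesh tends to zero. The inner sum then converges to the sum of the squared masses of the atoms of $\nu_C$, which is at most the largest mass of a point. Let $\varphi_e(C)$ be a point of largest mass. This proves \eqref{eq:const} for $e$.

To pass to $\bar e$ we use the following observation. If $(Q_i)$ are pairwise orthogonal projections and $(E_i)$ are arbitrary projections, then $x\mapsto\sum_iQ_ixE_i$ is an orthogonal projection on $L^2(M)$. Therefore, for every unitary $w$,
\begin{equation}\label{eq:move}
\Bigl|\Bigl(\sum_i\tau(Q_iwE_iw^*)\Bigr)^{1/2}-\Bigl(\sum_i\tau(Q_iE_i)\Bigr)^{1/2}\Bigr|\le\|w-1\|_2 .
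\end{equation}
Take the projections $P^e_C$ and $E_e(\{\varphi_e(C)\})$, and $w=\pi(s_e)^*\rho(s_e)$. We have \eqref{eq:boxes}, and $\rho(s_e)$ conjugates $E_e$ to $E_{\bar e}$. So \eqref{eq:move} gives \eqref{eq:const} for $\bar e$, with the same function $\varphi_e$.

\medskip
\noindent\textbf{Step 3: propagation through the edge lattices.}
For sequences of functions on $X_v$, write $f\doteq g$ if they agree outside $o(|X_v|)$ points. Let $R_v$ be the set of $a\in A_v$ for which there are functions $f_a\colon X_v\to\T$ such that
\begin{enumerate}
\item[(a)] $\mu_v(\psi(a)=f_a(\chi))\to1$;
\item[(b)] $f_a(\,\cdot+\beta)\doteq f_a$ for every fixed $\beta\in\Hom(A_v,\Z)$, reduced modulo $p$.
\end{enumerate}
Condition (a) determines $f_a$ up to $\doteq$. The set $R_v$ is a subgroup, and $f_{a+b}\doteq f_af_b$.

If $o(e)=v$ and $a\in A_e$, then $a\in R_v$, with
\begin{equation}\label{eq:fedge}
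f_a(\chi)=\varphi_e(\chi|_{A_e})(a).
\end{equation}
Here (a) is \eqref{eq:const}. Condition (b) holds because translation by a fixed $\beta$ keeps all but a proportion $O(p^{-1/2})$ of the points of $X_e$ in their boxes.

The subgroup $R_v$ is also $G_v$-invariant. Indeed, for $g\in G_v$ we have $\pi(g)P_\chi\pi(g)^*=P_{g\chi}$, where $(g\chi)(gag^{-1})=\chi(a)$. So \eqref{eq:move} with $w=\pi(g)^*\rho(g)$ shows that we may take
\begin{equation}\label{eq:fconj}
f_{gag^{-1}}(g\chi)=f_a(\chi).
\end{equation}

Given subgroups $H\le X_v$, one for each $p$, call $f$ \emph{$H$-invariant} if
\[
\max_{h\in H}\ \frac{|\{\chi:f(\chi+h)\ne f(\chi)\}|}{|X_v|}\to0 .
\]
A function that is $H$-invariant and $H'$-invariant is $(H+H')$-invariant.

For a subspace $W\subset V_v$, let $W^\perp\le X_v$ be the annihilator of $W\cap A_v$. Since $W\cap A_v$ is a direct summand of $A_v$, the group $W^\perp$ is the reduction modulo $p$ of the annihilator of $W$ in $\Hom(A_v,\Z)$. For fixed $W,W'$ and large $p$ we have $(W+W')^\perp=W^\perp\cap W'^\perp$. Counting dimensions then gives
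\begin{equation}\label{eq:perp}
(W\cap W')^\perp=W^\perp+W'^\perp .
\end{equation}

Call $W$ \emph{rounded} if every vector of $W$ has a nonzero integer multiple $a\in R_v$ for which $f_a$ is $W^\perp$-invariant. Any further multiple of $a$ has the same property. We check that the rounded subspaces satisfy the conditions of Definition \ref{def:lattice}.

Each $V_e$ is rounded by \eqref{eq:fedge}. Sums of rounded subspaces are rounded, because $f_{a+b}\doteq f_af_b$ and $(W+W')^\perp$ lies in both $W^\perp$ and $W'^\perp$. Intersections are rounded by \eqref{eq:perp}, and $G_v$-translates by \eqref{eq:fconj}.

Finally, let $W\subset V_e$. For large $p$, restriction maps $X_{o(e)}$ onto $X_e$, and it maps $W^\perp$ onto the annihilator $K\le X_e$ of $W\cap A_e$. By \eqref{eq:fedge}, $W$ is rounded if and only if every vector of $W$ has a nonzero multiple $a\in A_e$ for which $\alpha\mapsto\varphi_e(\alpha)(a)$ is $K$-invariant. Since $\varphi_e=\varphi_{\bar e}$, this condition is the same at both ends of the edge.

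We conclude that every member of every edge lattice is rounded.

\medskip
\noindent\textbf{Step 4: a diamond cannot be rounded.}
Let $W_1,W_2,W_3\in\cL_v$ be a diamond, and let $U$ be their common pairwise intersection. Put $H_i=W_i^\perp$ and $H=U^\perp$. By \eqref{eq:perp}, $H=H_i+H_j$ whenever $i\ne j$.

Choose $a_1\in W_1\setminus U$. Since $W_1\subset W_2+W_3$, there are $a_2\in W_2$ and $a_3\in W_3$ with $a_1+a_2+a_3=0$. After passing to a common multiple, $a_i\in R_v$ and $f_i=f_{a_i}$ is $H_i$-invariant for each $i$. Also $f_1f_2f_3\doteq1$.

Let $h\in H$, and write $h=h_1+h_3$ with $h_1\in H_1$ and $h_3\in H_3$. Uniformly in $h$,
\[
\frac{f_1(\chi+h)}{f_1(\chi)}\doteq\frac{f_1(\chi+h_3)}{f_1(\chi)}\doteq\frac{f_2(\chi)}{f_2(\chi+h_3)} .
\]
As functions of $\chi$, the left side is $H_1$-invariant and the right side is $H_2$-invariant, again uniformly in $h$. Thus the left side is $H$-invariant.

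For $\chi\in X_v$ define $g_\chi\colon H\to\T$ by $g_\chi(x)=f_1(\chi+x)/f_1(\chi)$. Let $\eta_\chi$ be the proportion of pairs $(x,y)\in H^2$ with $g_\chi(x+y)\ne g_\chi(x)g_\chi(y)$. We have just shown that the average of $\eta_\chi$ over $\chi$ tends to $0$.

Fix a basis $\beta_1,\dots,\beta_d$ of the annihilator of $U$ in $\Hom(A_v,\Z)$. Its reduction modulo $p$ generates $H$. Call $\chi$ \emph{good} if $\eta_\chi<1/6$ and, for each $i$, the equality $g_\chi(x+\beta_i)=g_\chi(x)$ holds for more than half of the $x\in H$. By (b) and Markov's inequality, all but $o(|X_v|)$ points are good.

We now run the argument of \cite{BLR}. Let $\chi$ be good, and write $g=g_\chi$ and $\eta=\eta_\chi$. For fixed $h\in H$, a proportion at least $1-2\eta$ of the pairs $(x,y)$ satisfy
\[
g(x+h)g(y)=g(x+y+h)=g(x)g(y+h).
\]
Hence there is $\gamma(h)\in\T$ such that $g(x+h)=\gamma(h)g(x)$ for a proportion at least $1-2\eta$ of the $x$. Since $6\eta<1$, for any $h,h'$ some $x$ satisfies this identity at all three of $(x,h)$, $(x+h,h')$ and $(x,h+h')$. So $\gamma$ is a homomorphism. Since $\chi$ is good, $\gamma(\beta_i)=1$ for every $i$, and therefore $\gamma\equiv1$.

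Thus, for every good $\chi$ and every $h\in H$, we have $f_1(\chi+x+h)=f_1(\chi+x)$ for all but a proportion $2\eta_\chi$ of the $x\in H$. Averaging over $\chi$ shows that $f_1$ is $H$-invariant.

On the other hand, (a) and \eqref{eq:close} show that $f_1(\chi)-\zeta^{\chi(a_1)}\to0$ in $L^2$ of the uniform measure on $X_v$. Since $a_1\notin U$, for large $p$ there is $h\in H$ with $h(a_1)=(p-1)/2$. For this $h$, the $L^2$-norm of $f_1(\,\cdot+h)-f_1$ tends to $2$. This contradicts $H$-invariance.
\end{proof}

\section{Trees and cyclic edge groups}\label{sec:class}

Graphs of abelian groups have a varied stability theory. Right-angled Artin groups on chordal graphs are HS-stable \cite{Atk,Spa}. The Baumslag--Solitar group $BS(2,3)$ is not, because it is sofic and not residually finite. In this section we show that Theorems \ref{thm:round} and \ref{thm:main} give a complete answer in two cases. The standing assumption that edge groups have infinite index remains in force.

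Let $\cL$ be a lattice of subspaces of a finite-dimensional vector space $V$. Call a basis of a subspace $W$ \emph{adapted} if every member of $\cL$ contained in $W$ is spanned by part of that basis. The following fact is standard.

\begin{lem}\label{lem:adapted}
If $\cL$ is distributive and $W\in\cL\cup\{0\}$, then every adapted basis of $W$ extends to an adapted basis of $V$.
\end{lem}

\begin{proof}
Adjoining $0$ and $V$ to $\cL$ preserves distributivity, so assume that they belong to $\cL$. If $W\ne V$, choose $W'\in\cL$ minimal subject to $W'\not\subset W$. Extend the given basis by a basis of a complement of $W\cap W'$ in $W'$.

Suppose $Z\in\cL$ lies in $W+W'$. By distributivity, $Z=(Z\cap W)+(Z\cap W')$. By minimality, $Z\cap W'$ either equals $W'$ or lies in $W$. In both cases $Z$ is spanned by part of the extended basis. So we have an adapted basis of $W+W'$, and we repeat the process.
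\end{proof}

\begin{thm}\label{thm:tree}
Let $G$ be the fundamental group of a tree of free abelian groups with edge groups of infinite index. The following are equivalent.
\begin{enumerate}
\item $G$ is HS-stable.
\item $G$ is flexibly HS-stable.
\item $G$ is II$_1$-factor stable.
\item All edge lattices are distributive.
\item The tree of groups is in the coordinate class.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:round} shows that (5) implies (1) and (3). Clearly (1) implies (2). By Theorem \ref{thm:main}, each of (2) and (3) implies (4).

Assume (4). Choose an adapted basis at one vertex and work outward along the tree. Suppose $B_{o(e)}$ has been chosen. Then $B_e=B_{o(e)}\cap V_e$ is an adapted basis of $V_e$. By Definition \ref{def:lattice}(3), applied to $e$ and to $\bar e$, the map $\theta_e$ is a bijection between the members of the two edge lattices contained in $V_e$ and in $V_{\bar e}$. So $\theta_e(B_e)$ is an adapted basis of $V_{\bar e}$. Extend it to an adapted basis $B_{o(\bar e)}$ by Lemma \ref{lem:adapted}. The resulting bases give (5).
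\end{proof}

\begin{cor}
The group $T$ of Example \ref{ex:tripod} is neither flexibly HS-stable nor II$_1$-factor stable.
\end{cor}

Now let the graph be arbitrary and the edge groups infinite cyclic. The \emph{directions} at $v$ are the distinct lines among the $V_e$ with $o(e)=v$. Form an auxiliary graph whose vertices are the directions, with one edge joining $V_e$ to $V_{\bar e}$ for each pair $\{e,\bar e\}$. Composing the maps $\theta_e$ around a closed path in this graph gives multiplication by a nonzero rational number. We call the graph of groups \emph{balanced} if this number is always $\pm1$.

\begin{thm}\label{thm:cyclic}
Let $G$ be the fundamental group of a graph of free abelian groups of rank at least two with infinite cyclic edge groups. The following are equivalent.
\begin{enumerate}
\item $G$ is HS-stable.
\item $G$ is flexibly HS-stable.
\item The graph of groups is balanced, and the directions at each vertex are linearly independent.
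\item The graph of groups is in the coordinate class.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3). Choose a nonzero vector in one direction of each component of the auxiliary graph, and transport it along a spanning tree of that component. By balance, every $\theta_e$ matches the chosen vectors up to sign. By independence, the chosen vectors at each vertex extend to a basis. This proves (4). Theorem \ref{thm:round} shows that (4) implies (1), and (1) implies (2).

Assume (2). By Theorem \ref{thm:main} and Lemma \ref{lem:adapted}, each $V_v$ has a basis adapted to $\cL_v$. Every direction at $v$ is then spanned by a basis vector, so the directions are independent.

Graphs of amenable groups are sofic \cite{CD,ES}, so $G$ is residually finite by Proposition \ref{prop:rf}. Suppose the graph of groups is not balanced. Then there are $1\ne x\in A_v$ and $g\in G$ with $gx^mg^{-1}=x^n$, where $m,n$ are nonzero and $|m|\ne|n|$.

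In any finite quotient of $G$, the images of $x^m$ and $x^n$ have the same order, so they generate the same subgroup of the cyclic group generated by the image of $x$. The image of $g$ therefore normalizes this subgroup. It follows that each $x_k=g^kx^mg^{-k}$, $k\in\Z$, centralizes $A_v$ in every finite quotient, and hence in $G$.

Choose $y\in A_v$ outside all the directions at $v$. It fixes exactly one vertex of the Bass--Serre tree, so its centralizer is $A_v$. Thus $x_k\in A_v$ for all $k$. Comparing suitable powers gives $x_k=m(n/m)^kx$ in $V_v$. These are arbitrarily short nonzero vectors in the lattice $A_v$, which is impossible. This proves (3).
\end{proof}

A \emph{tubular group} is the fundamental group of a graph of copies of $\Z^2$ with infinite cyclic edge groups.

\begin{cor}
A tubular group is HS-stable if and only if its graph of groups is balanced and has at most two directions at each vertex.
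\end{cor}

\begin{rmk}
The same two conditions occur in Wise's work on cocompact cubulations of tubular groups \cite{Wise}.
\end{rmk}

\section{Free-by-cyclic and one-relator groups}\label{sec:fbc}

Failure of residual finiteness is the simplest reason for a sofic group to be unstable. Residually finite groups that are not flexibly HS-stable include $\Z^2\rtimes\SL_2(\Z)$, by Ioana, Spaas and Wiersma \cite{ISW}, and $F_2\times F_2$, by Ioana \cite{Io2}. Neither is free-by-cyclic or one-relator. The free-by-cyclic group $F_2\times\Z$ is unstable in permutations \cite{Io1}, but it is HS-stable \cite{HS1}. In the operator norm, Voiculescu's obstruction to the stability of $\Z^2$ disappears once a negligible enlargement is allowed, as Lubotzky and Salomon recently showed \cite{LS}.

We consider the two groups
\begin{align*}
G_1&=\langle a,b,c,t\mid tat^{-1}=a,\ tbt^{-1}=ba,\ tct^{-1}=ca^2\rangle,\\
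G_2&=\langle x,t\mid x\,[x^2,t]\,x^{-1}[x^2,t]\rangle .
\end{align*}
The first is Gersten's free-by-cyclic group \cite{Ger}. The second belongs to a family of one-relator groups studied by Gardam and Woodhouse \cite{GW}.

\begin{thm}\label{thm:examples}
The groups $G_1$ and $G_2$ are residually finite. In the operator norm and in every normalized Schatten norm, including the Hilbert--Schmidt norm, they are very flexibly stable but not flexibly stable. Neither is II$_1$-factor stable.
\end{thm}

\begin{proof}
The relations of $G_1$ can be written as
\[
[a,t]=1,\qquad b^{-1}tb=at,\qquad c^{-1}tc=a^2t .
\]
So $G_1$ is tubular, with one vertex group $\langle a,t\rangle\cong\Z^2$ and two loops. The lines spanned by $t$, $at$ and $a^2t$ form a diamond in the edge lattice.

For $G_2$, introduce the generator $a=[x^2,t]$. Then
\[
G_2=\langle x,a,t\mid xax^{-1}=a^{-1},\ t^{-1}x^2t=x^2a\rangle .
\]
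This is an HNN extension of the Klein bottle group $\langle x,a\rangle$. Both edge groups are infinite cyclic subgroups of the normal subgroup $\langle x^2,a\rangle\cong\Z^2$, so the standing assumption holds. Conjugation by $x$ takes $x^2a$ to $x^2a^{-1}$. Hence the edge lattice contains the three lines spanned by $x^2$, $x^2a$ and $x^2a^{-1}$, which form a diamond.

Theorem \ref{thm:main} now applies to both groups. Its asymptotic representations are asymptotic in the operator norm, and hence in every normalized Schatten norm. A flexible correction in any of these norms would be a flexible correction in the Hilbert--Schmidt norm, because the matrices involved are uniformly bounded. This proves the negative assertions.

For the positive ones, consider the homomorphism $G_2\to\Z/2$ that sends $x$ to the generator and kills $t$. Its kernel is generated by $z=x^2$, $a$, $t$ and $t'=xtx^{-1}$, with defining relations
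\[
zaz^{-1}=a,\qquad ztz^{-1}=ta,\qquad zt'z^{-1}=t'a^{-1}.
\]
So this kernel, like $G_1$, has the form $F_3\rtimes\Z$. Such groups are residually finite \cite{Bau}, and so are their finite extensions. Very flexible stability follows from Theorem \ref{thm:FW}.
\end{proof}

\begin{cor}
In Theorem \ref{thm:FW}, very flexible stability cannot be replaced by flexible stability for any of the norms considered. In Theorem \ref{thm:HS}, the hypothesis on the center cannot be removed, even for residually finite groups.
\end{cor}

The proof of Theorem \ref{thm:main} depends on edge groups with large centralizers. It therefore says nothing about hyperbolic groups, and we leave the following question open.

\begin{qn}
Is there a hyperbolic free-by-cyclic group, or a fundamental group of a closed hyperbolic $3$-manifold, that is not flexibly HS-stable?
\end{qn}

\begin{thebibliography}{99}

\bibitem{Atk} S. Atkinson, \emph{Some results on tracial stability and graph products}, Indiana Univ. Math. J. \textbf{70} (2021).

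\bibitem{Bau} G. Baumslag, \emph{Finitely generated cyclic extensions of free groups are residually finite}, Bull. Austral. Math. Soc. \textbf{5} (1971).

\bibitem{BL} O. Becker and A. Lubotzky, \emph{Group stability and property (T)}, J. Funct. Anal. \textbf{278} (2020).

\bibitem{Bir} G. Birkhoff, \emph{Lattice theory}, 3rd ed., Amer. Math. Soc., 1967.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993).

\bibitem{CD} B. Collins and K. Dykema, \emph{Free products of sofic groups with amalgamation over monotileably amenable groups}, M\"unster J. Math. \textbf{4} (2011).

\bibitem{ES} G. Elek and E. Szab\'o, \emph{Sofic representations of amenable groups}, Proc. Amer. Math. Soc. \textbf{139} (2011).

\bibitem{FW} F. Fournier-Facio and R. Willett, \emph{The Local Lifting Property, Property FD, and stability of approximate representations}, arXiv:2603.18456.

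\bibitem{GW} G. Gardam and D. Woodhouse, \emph{The geometry of one-relator groups satisfying a polynomial isoperimetric inequality}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{GS} M. Gerasimova and K. Shchepin, \emph{Virtually free groups are $p$-Schatten stable}, arXiv:2107.10032.

\bibitem{Ger} S. M. Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. \textbf{121} (1994).

\bibitem{HS1} D. Hadwin and T. Shulman, \emph{Tracial stability for $C^*$-algebras}, Integral Equations Operator Theory \textbf{90} (2018).

\bibitem{HS2} D. Hadwin and T. Shulman, \emph{Stability of group relations under small Hilbert--Schmidt perturbations}, J. Funct. Anal. \textbf{275} (2018).

\bibitem{Io1} A. Ioana, \emph{Stability for product groups and property $(\tau)$}, J. Funct. Anal. \textbf{279} (2020).

\bibitem{Io2} A. Ioana, \emph{Almost commuting matrices and stability for product groups}, arXiv:2108.09589.

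\bibitem{ISW} A. Ioana, P. Spaas and M. Wiersma, \emph{Cohomological obstructions to lifting properties for full $C^*$-algebras of property (T) groups}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem{Lub} A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Progress in Mathematics 125, Birkh\"auser, 1994.

\bibitem{LS} A. Lubotzky and G. Salomon, \emph{$\Z^2$ is flexibly stable in the operator norm}, arXiv:2607.17578.

\bibitem{Spa} P. Spaas, \emph{Hilbert--Schmidt stability for graph products}, arXiv:2603.02058.

\bibitem{Voi} D. Voiculescu, \emph{Circular and semicircular systems and free product factors}, in: Operator algebras, unitary representations, enveloping algebras, and invariant theory, Progress in Mathematics 92, Birkh\"auser, 1990.

\bibitem{Wise} D. T. Wise, \emph{Cubular tubular groups}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\end{thebibliography}

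\end{document}
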